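\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{On the Number of Solutions of the Crossing Symmetric
Muskhelishvili--Omn\`es Equation for $\gamma\pi\to\pi\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the solutions of the crossing symmetric Muskhelishvili--Omn\`es
(Khuri--Treiman) equation for $\gamma\pi\to\pi\pi$, for any H\"older continuous
P-wave phase shift between $0$ and $\pi$. They are counted by real polynomials,
as for the form factor, with a single exception which occurs when the asymptotic
phase lies between $100.5^\circ$ and $180^\circ$. The once subtracted equation
always has a unique bounded solution, and with more subtractions the iteration
always converges. When the phase tends to $\pi$, each value of the normalization
and of the contact term belongs to exactly one unitary amplitude.
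\end{abstract}

Vector meson models of the pion form factor and of $\gamma\pi\to\pi\pi$ often
contain a contact term \cite{rudaz,bando}. For the form factor, Truong
\cite{truong1} explained its role by means of the Muskhelishvili--Omn\`es (MO)
equation \cite{musk,omnes}. Elastic unitarity leaves a real polynomial
undetermined, and this polynomial, rather than an additive constant, carries the
freedom of the models. He pointed out that the corresponding equation for
$\gamma\pi\to\pi\pi$ has a more complicated ambiguity, which he later studied
numerically \cite{truong2}. That equation is of the Khuri--Treiman type
\cite{kt}, and it now underlies the dispersive determinations of the chiral
anomaly and of the $\rho\pi\gamma$ coupling \cite{hks,hkz,nhk}. In these analyses
one basis function is computed for each subtraction constant. The number of
constants is known to depend on the asymptotic phase \cite{kww,al}. The usual
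counting presupposes, however, that the crossed channels neither create nor
destroy solutions, and the convergence of the iteration is not guaranteed in
advance \cite{gr}. We know of no proof of either property for a general phase
shift.

Here we settle both questions for a real photon, with no restriction on the
strength of the rescattering. The polynomial counting turns out to be exact
except in one case, which we determine completely. The reason is that, for
spacelike arguments, the kernel has a definite sign and an integral which is
bounded independently of the phase shift. As an application we extend the
analysis of the contact term in \cite{truong1} to $\gamma\pi\to\pi\pi$.

We begin with the equation itself. Put $m_\pi=1$ and $x=s-1$, so that the
symmetry point $s=t=u$ is at $x=0$ and the cut starts at $x=3$. If only the
P-wave has an absorptive part, the invariant amplitude is
\cite{hannah,truong2,hks}
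\begin{equation}
A(s,t,u)=F(s-1)+F(t-1)+F(u-1),\qquad s+t+u=3 .
\end{equation}
In terms of the cosine $z$ of the scattering angle,
\begin{equation}
t-1=-x\xi,\qquad \xi=\frac{1-\sigma z}{2},\qquad
\sigma=\sqrt{\frac{x-3}{x+1}} .
\end{equation}
Since $(x+1)\sigma\le x-1$, we have $x\xi\ge1$ throughout the physical region.
The P-wave is $f=F+\hat F$, where
\begin{equation}
\hat F(x)=2\langle F(-x\xi)\rangle,\qquad
\langle\cdots\rangle=\frac34\int_{-1}^1dz\,(1-z^2)\cdots ,
\end{equation}
and the phase theorem \cite{watson} requires
\begin{equation}
{\rm Im}\,F=(F+\hat F)\,e^{-i\delta}\sin\delta\qquad (x\ge3).
\label{eq:unit}
\end{equation}
By a solution we mean a function which is real analytic in the cut plane,
continuous up to the cut and polynomially bounded. The MO equation is obtained by
dropping $\hat F$.

The function $F=x$ is a solution with $f=0$ and $A=0$ (see for instance
\cite{stamen}). Up to a factor it is the only solution with $A=0$. Indeed such a
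solution has no discontinuity, so it is a polynomial, and evaluation of each
homogeneous part of $A$ at the arguments $(1,1,-2)$ leaves only degree one.

Our assumptions on the phase shift are
\begin{equation}
0\le\delta\le\pi,\qquad \delta(3)=0,\qquad
\delta\ \hbox{is H\"older continuous in } 1/x\in[0,1/3].
\label{eq:hyp}
\end{equation}
It need not be monotonic. We denote its limit by $\delta_\infty=\pi\theta$ and
define
\begin{equation}
\Omega(x)=\exp\Big(\frac x\pi\int_3^\infty
\frac{\delta(x')\,dx'}{x'(x'-x-i0)}\Big),\qquad
d\mu(x)=\frac{\sin\delta(x)}{\pi|\Omega(x)|}\,dx\ge0 .
\end{equation}
All integrals over $\mu$ run from $3$ to $\infty$. By Eq.~(\ref{eq:unit}) the
discontinuity of $F/\Omega$ is $2\pi i\hat F\,d\mu/dx$. Hence \cite{al,hks}, for
any $n$ for which the integral converges,
\begin{equation}
F(x)=\Omega(x)\Big\{P(x)+x^n\int
\frac{\hat F(x')\,d\mu(x')}{x'^n(x'-x-i0)}\Big\},
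\label{eq:kt}
\end{equation}
with a real polynomial $P$. Conversely, Eq.~(\ref{eq:kt}) implies
Eq.~(\ref{eq:unit}) by the Plemelj formula. The necessary H\"older continuity of
$\hat F$ is automatic, because $F$ is smooth on the negative axis. If $\deg P<n$,
then $P$ consists of the first $n$ Taylor terms of $F/\Omega$.

Let
\begin{equation}
\rho_n=\frac{12}{(n+1)(n+2)},\qquad
\cot\delta_c=-\frac{7}{12\pi},\quad \delta_c\simeq100.5^\circ .
\end{equation}
Growth will always be measured at $x=-y$ with $y\to+\infty$. We shall prove the
following statements for every phase shift which satisfies Eq.~(\ref{eq:hyp}).

\medskip
\noindent(A) {\em For every $n\ge1$ and every real $P$ of degree less than $n$,
Eq.~(\ref{eq:kt}) has a solution with $F(-y)=O(y^{n-1})$. It is unique unless
$n=2$ and $\delta_c<\delta_\infty<\pi$, in which case there is a one-parameter
family. For $n\ge2$ the iteration started from zero converges to a solution. For
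$n\ge3$ each step multiplies the error, in the norm
$\sup_{y\ge1}|F(-y)|/y^{n-1}$, by at most $\rho_n\le3/5$.}

\medskip
\noindent(B) {\em For every integer $k\ge0$, the solutions of
Eq.~(\ref{eq:unit}) with $F(-y)=O(y^k)$ form a space of the same dimension as for
the MO equation, namely $k+1$ if $\delta_\infty<\pi$ and $k+2$ if
$\delta_\infty=\pi$. The only exception is $k=1$ with
$\delta_c<\delta_\infty<\pi$, where the dimension is three instead of two.}

\medskip
\noindent(C) {\em If $0<\delta_\infty<\pi$, every solution which is bounded on
the negative axis has $F(-\infty)=0$. If $\delta_\infty=\pi$, there is exactly
one solution for each pair of real values $F(0)$, $F(-\infty)$.}
\medskip

The first step is to rewrite Eq.~(\ref{eq:kt}) as a real equation with a positive
kernel. The standard estimate of a Cauchy integral with H\"older density
\cite{musk}, used in the variable $1/x$, gives
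\begin{equation}
\Omega(x)=N(-x)^{-\theta}\big(1+O(|x|^{-\varepsilon})\big)
\label{eq:asy}
\end{equation}
uniformly up to the cut, for some $N>0$ and $\varepsilon>0$. When $\theta=0$ or
$1$ we also have $\sin\delta=O(x^{-\varepsilon})$. Thus $\int d\mu/x^2$ is always
finite, and $\int d\mu/x$ is finite when $\theta=0$. Put $\omega(y)=\Omega(-y)>0$.
Since ${\rm Im}(1/\Omega)=-\pi\,d\mu/dx$, the dispersion relation for $1/\Omega$
reads
\begin{equation}
\frac1{\omega(y)}=1+ay+y\int\frac{d\mu(x)}{x(x+y)},
\label{eq:inv}
\end{equation}
where $a=1/N$ if $\theta=1$ and $a=0$ otherwise. Equivalently,
\begin{equation}
\omega(y)\,y\int\frac{d\mu(x)}{x(x+y)}=1-\kappa(y),\qquad
\kappa(y)=(1+ay)\,\omega(y)\in(0,1].
\label{eq:mass}
\end{equation}

For $\varphi(y)=F(-y)/y^{n-1}$, Eq.~(\ref{eq:kt}) becomes
\begin{equation}
\varphi(y)=\frac{\omega(y)P(-y)}{y^{n-1}}+(-1)^n\,T_n\varphi(y),
\label{eq:red}
\end{equation}
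\begin{equation}
T_n\varphi(y)=\omega(y)\,y\int\frac{d\mu(x)}{x(x+y)}\,
2\big\langle\xi^{n-1}\varphi(x\xi)\big\rangle .
\label{eq:T}
\end{equation}
Because $x\xi\ge1$, this is a closed equation on the half-line $y\ge1$. Its
bounded solutions correspond one to one, through Eq.~(\ref{eq:kt}), to the
solutions with $F(-y)=O(y^{n-1})$. We use the supremum norm on this half-line.
The operator $T_n$ is positive, and it maps the unit ball into a family which is
equicontinuous on bounded intervals.

The average $\langle\xi^{n-1}\rangle$ is a polynomial in $\sigma^2$ with
nonnegative coefficients, so it is largest at $\sigma=1$. There $\xi$ has the
density $6\xi(1-\xi)$ on $[0,1]$, and $2\langle\xi^{n-1}\rangle=\rho_n$. Moreover
$2\langle\xi\rangle=1$ for every $\sigma$. Eq.~(\ref{eq:mass}) therefore yields
\begin{equation}
T_n1\le\rho_n(1-\kappa),\qquad T_21=1-\kappa .
\label{eq:key}
\end{equation}

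For $n\ge3$ it follows that $\|T_n\|\le\rho_n\le3/5$, and the contraction
principle proves (A). This bound cannot be lowered. If $0<\theta<1$, then
$\kappa\to0$ as $y\to\infty$, the weight in Eq.~(\ref{eq:T}) moves to large $x$
where $\sigma\to1$, and $T_n1\to\rho_n$.

We turn to one subtraction. Now $\rho_1=2$, and uniqueness must come from the
sign of the kernel. Suppose that $\varphi$ is bounded and
$\varphi=-T_1\varphi$. Put $\psi=\varphi/y$ and use
$1/[x(x+y)]=1/x^2-y/[x^2(x+y)]$ to obtain
\begin{equation}
\psi=-b\,\omega+T_2\psi,\qquad
b=\int\frac{d\mu(x)}{x}\,2\langle\xi\,\psi(x\xi)\rangle .
\label{eq:b}
\end{equation}
After a change of sign of $\varphi$ we may assume $b\le0$, so that
$\psi\ge T_2\psi$. The function $\psi$ is continuous and tends to zero. If it were
negative somewhere, it would have a negative minimum at some point $y_0$.
Eq.~(\ref{eq:key}) would then give $\psi(y_0)\ge(1-\kappa(y_0))\psi(y_0)$, which
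is impossible. Hence $\psi\ge0$. The definition of $b$ now shows that $b\ge0$,
and so $b=0$. The same argument then applies to $-\psi$, and $\varphi=0$.

For existence, take first $\theta=0$ or $1$. The weight in Eq.~(\ref{eq:T}) is
dominated, uniformly in $y$, by the finite measure $d\mu/x$ in the first case and
$d\mu/(ax^2)$ in the second. As $y\to\infty$ it converges in total variation, to
$N\,d\mu/x$ and to zero respectively. By the Arzel\`a--Ascoli theorem on
$[1,\infty]$, $T_1$ is compact on the bounded continuous functions. Since $1+T_1$
is injective, it is invertible.

For $0<\theta<1$ we need to identify the part of $T_1$ which survives at
infinity. Put $x=y\zeta$ and regard $T_1\varphi(y)$ as an integral of
$\varphi(y\zeta\xi)$ over $\zeta$ and $\xi$. By Eq.~(\ref{eq:asy}) its density
converges pointwise, as $y\to\infty$, to that of
\begin{equation}
W\varphi(y)=\frac{2\sin\delta_\infty}{\pi}\int_0^\infty
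\frac{\zeta^{\theta-1}d\zeta}{1+\zeta}\int_0^1d\xi\;6\xi(1-\xi)\,
\varphi(y\zeta\xi),
\end{equation}
where $\varphi$ is set to zero for arguments below $1$. The total weight
$2(1-\omega)$ tends to $2$, which is the total weight in $W$. By Scheff\'e's lemma
the densities converge in $L^1$. Thus $(T_1-W)\varphi(y)\to0$ uniformly on the
unit ball. Together with equicontinuity, this makes $T_1-W$ compact on the space
$C_0$ of continuous functions which vanish at infinity.

In the variable $\log y$, $W$ is a Wiener--Hopf operator with an integrable
kernel, whose Fourier transform is
\begin{equation}
\widetilde W(q)=\frac{12}{(2+iq)(3+iq)\,
(\cosh\pi q+i\cot\delta_\infty\sinh\pi q)} .
\end{equation}
Krein's theorem \cite{krein} states that $1+W$ is invertible on $C_0$ if
$1+\widetilde W(q)$ has no real zero and has winding number zero. For $q^2\le6$ the
product $(2+iq)(3+iq)$ has a nonnegative real part and the last factor has a
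positive real part, so $\widetilde W$ is not a negative number. For $q^2>6$ we
have $|\widetilde W|<12/\sqrt{150}<1$. The curve $1+\widetilde W$ therefore avoids
$(-\infty,0]$, and the theorem applies. Consequently $1+T_1$ has index zero on
$C_0$ and, being injective, is invertible. The driving term is a multiple of
$\omega\in C_0$. This proves (A) for $n=1$, and shows that the solution vanishes
at infinity when $0<\theta<1$.

Two subtractions are the borderline case $\rho_2=1$. If $\theta=0$ or $1$, then
$\kappa$ has a positive limit at infinity, so $\|T_2\|=1-\inf\kappa<1$ and (A)
follows. For any $\theta$ we have $\omega\le\kappa=1-T_21$. The sum of the terms
$T_2^j\kappa$ telescopes, and therefore
\begin{equation}
h=\sum_{j\ge0}T_2^j\omega\le1 .
\label{eq:h}
\end{equation}
The driving term of Eq.~(\ref{eq:red}) is bounded in modulus by a multiple of
$\omega$. Its iteration thus converges pointwise and boundedly, and by dominated
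convergence the limit is a solution. The function $h$ is the one obtained for
$P=-x$.

It remains to count the bounded solutions of $\varphi=T_2\varphi$ when
$0<\theta<1$, in which case $\kappa=\omega$. We let the operator act on powers, as
Danilov did for the three-body problem with zero-range forces \cite{danilov}. Put
$r=\frac12\min(\theta,1-\theta)$ and decrease $\varepsilon$ so that
$\varepsilon<r$. Uniformly for complex $|p|\le r$,
\[
\frac{d\mu}{dx}\;2\langle\xi^{1+p}\rangle=\frac{\sin\delta_\infty}{\pi N}\,
\frac{12\,x^\theta}{(p+3)(p+4)}\big(1+O(x^{-\varepsilon})\big).
\]
We insert this in Eq.~(\ref{eq:T}) and use
$\int_0^\infty x^{\nu-1}dx/(x+y)=\pi y^{\nu-1}/\sin\pi\nu$ for
$0<{\rm Re}\,\nu<1$. The error term and the interval $x<3$ are both of relative
order $y^{-\varepsilon}$, since $\theta+{\rm Re}\,p-\varepsilon>0$. Hence
\begin{equation}
T_2\,y^p=y^p\big(m(p)+O(y^{-\varepsilon})\big),\qquad
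m(p)=\frac{12\sin\delta_\infty}{(p+3)(p+4)\sin(\delta_\infty+\pi p)} .
\label{eq:m}
\end{equation}
For real $p$ the function $\log m$ is strictly convex, $m(0)=1$, and
\begin{equation}
D=m'(0)=-\frac7{12}-\pi\cot\delta_\infty .
\end{equation}
Thus $D>0$ precisely when $\delta_\infty>\delta_c$. We now use test functions of
the kind introduced by Foster and Lamperti for the recurrence of Markov chains
\cite{foster}.

Suppose $D>0$. Choose $p\in(-r,0)$ with $m(p)<1$. Since $\omega=O(y^{-\theta})$,
there is a $Y\ge1$ such that $y^p-T_2y^p\ge\omega$ for $y\ge Y$. The function
$w=\min\{1,(y/Y)^p\}$ then satisfies $w-T_2w\ge\omega$ everywhere. For $y\le Y$
this follows from $T_2w\le T_21=1-\omega$, and for $y\ge Y$ from the choice of
$Y$. Summing the iterates of this inequality gives $h\le w$, so $h\to0$ at
infinity. Both $h$ and $1$ solve $\varphi=\omega+T_2\varphi$. Therefore $1-h$ is a
nonzero bounded solution of the homogeneous equation.

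There is no second one. A solution of Eq.~(\ref{eq:kt}) with $F(-y)=O(y^{n-1})$
also solves it with $n+1$ subtractions, after the replacement
\begin{equation}
P(x)\ \longrightarrow\ P(x)+x^n\int\frac{\hat F(x')\,d\mu(x')}{x'^{\,n+1}} .
\label{eq:raise}
\end{equation}
The solutions for $n=2$ thus lie in the three-dimensional space already found for
$n=3$, and two of these dimensions are accounted for by $P$.

Suppose instead that $D\le0$. Cauchy's estimate allows us to differentiate
Eq.~(\ref{eq:m}) at $p=0$, with the result
$T_2\log y=\log y+D+O(y^{-\varepsilon}\log y)$. Fix $0<\eta<\varepsilon$. By
convexity $m(-\eta)>1$. The nonnegative function $w=1+\log y-y^{-\eta}$ satisfies
\begin{equation}
T_2w-w=-\omega+D-\big(m(-\eta)-1+o(1)\big)\,y^{-\eta},
\end{equation}
which is negative for all $y$ above some $Y$. Let $\varphi=T_2\varphi$ be bounded,
let $M$ be the maximum of $|\varphi|$ on $[1,Y]$, and put
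$g=|\varphi|-M-\tau w$ with $\tau>0$. Then $g\le0$ on $[1,Y]$, $g\le T_2g$ for
$y>Y$, and $g\to-\infty$. At a positive maximum we would have $g\le(1-\omega)g$,
so there is none. Letting $\tau\to0$ gives $|\varphi|\le M$ everywhere. At a point
where $|\varphi|=M$ we then find $M\le(1-\omega)M$, whence $M=0$. This completes
the proof of (A), including the case $\delta_\infty=\delta_c$.

The origin of the critical phase can now be seen. A solution growing like
$y^{1+p}$ corresponds to a root of $m(p)=1$. One root is held at $p=0$ by the
trivial solution $F=x$. The other moves with $\delta_\infty$ and crosses the first
at $\delta_c$. For $\delta_\infty\le\delta_c$, uniqueness forces one combination
of the two iterated basis functions to be $F=x$, so the twice subtracted
representation contains only one physical constant. For
$\delta_\infty>\delta_c$ it contains two. The exceptional interval is met in
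practice: the inverse amplitude phase of Ref.~\cite{nhk}, before it is guided to
$\pi$, tends to about $166^\circ$ for the parameters quoted there.

To prove (B), let $F$ solve Eq.~(\ref{eq:unit}) with $F(-y)=O(y^k)$. Then
Eq.~(\ref{eq:kt}) holds with $n=k+1$ and a polynomial $P$ whose degree is not yet
restricted. Since $T_n$ is bounded, Eq.~(\ref{eq:red}) forces
$\omega(y)P(-y)=O(y^k)$. This says that $P\Omega$ is a solution of the MO equation
with the same growth, that is, $\deg P\le k$ for $\theta<1$ and $\deg P\le k+1$ for
$\theta=1$. For $\theta<1$, (B) is now a restatement of (A). For $\theta=1$ we have
shown that $1-(-1)^nT_n$ is invertible on the bounded continuous functions for
every $n\ge1$, so each such $P$ gives exactly one $F$. This proves (B). After
removing the trivial solution, which is present for $k\ge1$, the number of
independent amplitudes $A$ is
\[
\begin{array}{c|ccc}
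 & \delta_\infty\le\delta_c & \delta_c<\delta_\infty<\pi & \delta_\infty=\pi\\
\hline
k=0 & 1 & 1 & 2\\
k=1 & 1 & 2 & 2\\
k\ge2 & k & k & k+1
\end{array}
\]

The free constants can be fixed at low energy. For $n=3$, (A) says that $F(0)$,
$F'(0)$ and $F''(0)$ may be prescribed at will and determine the solution. By the
preceding argument and Eq.~(\ref{eq:raise}), $F=x$ is among these solutions, so
$F'(0)$ does not affect $A$. The continuation of the P-wave to $x=0$ has
$\sigma^2=-3$ and $\langle\xi^2\rangle=(1+\sigma^2/5)/4=1/10$, which gives
\begin{equation}
f(0)=3F(0)=\bar\lambda,\qquad f''(0)=\tfrac65F''(0),
\label{eq:low}
\end{equation}
where $\bar\lambda$ is the value of $A$ at the symmetry point. These are the two
parameters used in \cite{truong2} to describe the numerical solutions. We have
shown that, for every admissible phase shift, each pair of values belongs to
exactly one amplitude of the three times subtracted equation.

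We come finally to the contact term. Normalized at the symmetry point, the tree
amplitude considered in \cite{truong1,truong2} corresponds to
\begin{equation}
F_{\rm tree}(x)=\frac{\bar\lambda}{3-c}\Big(\frac1{1-ax}-\frac c3\Big),\qquad
a=\frac1{m_\rho^2-m_\pi^2} .
\end{equation}
The contact term is measured by the limit
\begin{equation}
F(-\infty)=-\frac{\bar\lambda\gamma}{3},\qquad \gamma=\frac c{3-c},
\label{eq:gamma}
\end{equation}
and we take this as its definition for a unitary amplitude. If
$0<\delta_\infty<\pi$, the bounded solutions are by (B) those of the once
subtracted equation, and we saw that they vanish at infinity. Unitarity then
excludes a contact term. If $\delta_\infty=\pi$, the bounded solutions correspond
one to one to linear polynomials $P=Q_0+Q_1x$ in Eq.~(\ref{eq:kt}) with $n=1$.
Since $T_1\varphi\to0$ at infinity, $F(0)=Q_0$ and $F(-\infty)=-Q_1/a$, where $a$ is
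again the constant of Eq.~(\ref{eq:inv}). This proves (C).

For $\delta_\infty=\pi$ the amplitude with a given contact term can be constructed
by a convergent iteration. Let $F_0$ and $F_1$ be the twice subtracted solutions
with $P=1$ and $P=-x$. They are bounded on the negative axis, because by
Eq.~(\ref{eq:raise}) the two-dimensional space of bounded solutions is contained
in their span. Their iteration series show that both are positive for $x\le-1$.
Hence $I_j=\int\hat F_j\,d\mu/x^2$ is finite and nonnegative. Write
$F=\frac13\bar\lambda(F_0-\alpha F_1)$, so that $P=\frac13\bar\lambda(1+\alpha x)$.
Eq.~(\ref{eq:raise}), which for $\gamma=0$ is the usual sum rule for the second
subtraction constant \cite{nks}, gives $\alpha=a\gamma+I_0-\alpha I_1$, or
\begin{equation}
\alpha=\frac{a\gamma+I_0}{1+I_1} .
\label{eq:alpha}
\end{equation}
The denominator is at least one. Setting $I_0=I_1=0$ returns the zero width
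relation $\alpha=a\,c/(3-c)$ of \cite{truong1,truong2}.

The contact term and the curvature of the P-wave carry the same information. From
Eq.~(\ref{eq:kt}), $F_1''(0)=-2(\Omega'(0)-J)$ with $J=\int\hat F_1\,d\mu/x^3$.
Eq.~(\ref{eq:h}) gives $0\le\hat F_1(x)\le x$, and Eq.~(\ref{eq:inv}) gives
$\int d\mu/x^2=\Omega'(0)-a$. With Eqs.~(\ref{eq:low}) and (\ref{eq:alpha}) we
obtain
\begin{equation}
\frac{\partial f''(0)}{\partial\gamma}
=\frac{4\bar\lambda a}{5}\,\frac{\Omega'(0)-J}{1+I_1},\qquad
0<a\le\Omega'(0)-J\le\Omega'(0).
\end{equation}
For fixed $\bar\lambda>0$, the curvature is therefore a strictly increasing linear
function of $\gamma$, whatever the phase shift does at finite energy.

Some of the conclusions hold more widely. First, $-1/\Omega$ is a Nevanlinna
function for any locally H\"older continuous phase between $0$ and $\pi$, so
Eq.~(\ref{eq:inv}) holds with some $a\ge0$. The results for $n\ge3$, the
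convergence for $n=2$ and the uniqueness for $n=1$ thus need no assumption on the
phase at infinity. Second, Refs.~\cite{hks,nhk} subtract at $s=0$. In that
convention $-t=s\,\xi'$, where
\[
\xi'=\frac{s-3}{s}\,\frac{1-\sigma'z}{2},\qquad
\sigma'=\frac{s-1}{s-3}\,\sigma\le1 .
\]
The inequality in Eq.~(\ref{eq:key}) then remains true for all $y=-t>0$. Applied
to $F-\Omega P$, it proves that this iteration also converges for $n\ge3$, and for
$n=2$ when $\delta_\infty=\pi$. Our argument does not cover phases outside
$[0,\pi]$ or the decays $\omega,\phi\to3\pi$, where the kernel is no longer
positive.

In summary, crossing symmetry changes the solutions of the MO equation for
$\gamma\pi\to\pi\pi$ but, with one exception, not their number. The exception
concerns solutions of at most linear growth, and it sets in at
$\cot\delta_\infty=-7/(12\pi)$, a value which plays no role for the form factor.
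The constants can be fixed by the derivatives of the amplitude at the symmetry
point. A contact term is incompatible with the phase theorem if the asymptotic
phase lies strictly between $0$ and $\pi$. If the phase tends to $\pi$ it is a free
parameter, and its unique unitary completion is given by Eq.~(\ref{eq:alpha}).

\end{document}
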